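\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\title{Elementary examples of flows on AF algebras\\ with non-AF domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A.~Kishimoto \cite{K} answered S.~Sakai's core problem (\cite{Sak}, 4.5.10)
in the negative, by finding a flow on a UHF algebra for which no increasing
union of finite-dimensional *-subalgebras is a core for the generator. Like
B.~Blackadar's symmetry of the CAR algebra \cite{Bl}, his flow is defined on
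an inductive limit of algebras of matrix-valued functions, which must then be
identified with the given algebra. We give a short proof of Kishimoto's
theorem in which the flow is written down inside the given algebra, so that
nothing has to be identified. Let us first fix the terminology.

A {\em flow} on a $C^*$-algebra $A$ is a strongly continuous one-parameter
automorphism group $\alpha$. It is {\em approximately inner} if there are
self-adjoint $H_n\in A$ such that $\Ad e^{itH_n}(a)\to\alpha_t(a)$ for every
$a\in A$, locally uniformly in $t$. The domain $\D(\delta)$ of its generator
$\delta$ is a Banach *-algebra in the graph norm
$\|a\|_\delta=\|a\|+\|\delta(a)\|$, which is equivalent to the norm used in
\cite{K}. This algebra is called {\em AF} if it is the closure of the union
of an increasing sequence of finite-dimensional *-subalgebras. Sakai showed
that a flow on a UHF algebra is approximately inner whenever $\D(\delta)$ is
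AF (see \cite{Sak}). Kishimoto's theorem (\cite{K}, 2.1) says that the
converse fails:

\begin{theo}\label{K}
Every simple AF algebra which is not of type I carries an approximately inner
flow whose generator has non-AF domain.
\end{theo}

Further examples of a similar kind were given by O.~Bratteli and Kishimoto
\cite{BK}. Later H.~Matui and Y.~Sato \cite{MS} disproved the Powers--Sakai
conjecture; their flows also have non-AF domains, but are not approximately
inner. The only proof of Theorem \ref{K} known to us is the original one.

From that proof we take three ideas: to make the flow inner on an increasing
sequence of interval algebras, to give one corner of each a very large
energy, and to keep track of the Lebesgue measure of spectra. What is new is
the way the interval algebras are obtained. In \cite{K} one checks that their
limit is simple, has real rank zero \cite{BBEK} and has the right K-theory,
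and then applies G.A.~Elliott's classification theorem \cite{Ell}. Here we
adjoin to the $n$th finite-dimensional stage of $A$ a single diagonal element
$x_n\in A$, obtained by composing retractions onto short overlapping
intervals. The corners come from partitions of unity. No classification,
K-theory or approximate diagonalization is used. The estimates are also
shorter: one inequality, which passes to limits, replaces the induction by
contradiction in \cite{K} and the subsequent functional calculus in
$\D(\delta)$. The proof does not require $A$ to be simple or unital (see
\ref{main}).

Coding $[0,1]$ by overlapping intervals and partitions of unity is an idea
borrowed from Milutin's lemma on averaging operators (see \cite{Dit,AA}).
The projection attached to a partition of unity is the usual one from the
theory of vector bundles. Dilations of matrix approximations were used in a
related way by Blackadar \cite{Bl2} and E.~Kirchberg \cite{Kir} to obtain
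subquotients of UHF algebras.

\section{A generator built from overlapping intervals}

For a self-adjoint element $h$ of a $C^*$-algebra let $\mu(h)$ be the
Lebesgue measure of $\Sp(h)$. It may be computed in any $C^*$-subalgebra
containing $h$, since only the point $0$ of the spectrum depends on that
choice. For self-adjoint $h,k$ the set $\Sp(k)$ lies within distance
$\|h-k\|$ of the compact set $\Sp(h)$. Hence $\mu$ is upper semicontinuous,
and
\begin{equation}\label{lip}
 \mu(k)\leq\mu(h)+2d\,\|h-k\|\qquad\mbox{if } h,k\in C([0,1],M_d),
\end{equation}
because $\Sp(h)$ is then a union of $d$ intervals, the ranges of the ordered
eigenvalues of $h(s)$.

\begin{theo}\label{main}
Suppose that the AF algebra $A$ is not of type I. Then there are an
approximately inner flow $\alpha$ on $A$, with generator $\delta$, and a
self-adjoint $x_0\in A$ fixed by $\alpha$ such that
\begin{equation}\label{ineq}
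 \mu(h)\geq 1-2\|h-x_0\|-\|\delta(h)\|,\qquad h=h^*\in\D(\delta).
\end{equation}
In particular $\D(\delta)$ is not AF.
\end{theo}

\begin{proof}
The last assertion follows from (\ref{ineq}). Indeed, a self-adjoint $h$ in a
finite-dimensional *-subalgebra of $\D(\delta)$ has $\mu(h)=0$, and so
$\|h-x_0\|_\delta\geq1/2$.

Write $A=\overline{\bigcup_{n\geq0}A_n}$ with $A_n$ finite-dimensional and
increasing. By the usual telescoping (Lemma \ref{mult}) we may choose the
$A_n$, and minimal central projections $z_n\in A_n$, so that $A_0=\C z_0$ and
$z_{n-1}A_{n-1}$ has multiplicity at least $n+1$ in $z_nA_n\cong M_{d_n}$.
This means that multiplication identifies the corner of $A_n$ cut out by
$z_{n-1}z_n$ with $z_{n-1}A_{n-1}\otimes R_n$, where $R_n$, the commutant of
$A_{n-1}$ in that corner, is a full matrix algebra of size at least $n+1$.
In particular, for every rank one projection $e\in R_n$,
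\begin{equation}\label{corner}
 a\mapsto ae\ \mbox{ is an isomorphism of }z_{n-1}A_{n-1}\mbox{ onto }eA_ne.
\end{equation}
Fix rank one matrix units $e^n_{ij}\in R_n$, $0\leq i,j\leq n$, for each
$n\geq1$.

\medskip
{\em The interval algebras.} For $0\leq j\leq n$ let $r_{nj}$ be the nearest
point map of $\R$ onto
$$
 I_{nj}=[(j-1)/n,(j+1)/n]\cap[0,1].
$$
Let $D$ be the abelian $C^*$-algebra generated by all the $e^n_{jj}$ and a
unit (adjoined to $A$ if necessary). For $y=y^*\in D$ set
$$
 T_n(y)=\sum_{j=0}^n e^n_{jj}\,r_{nj}(y).
$$
Evaluating at characters of $D$ we see that
$\|T_n(y)-T_n(y')\|\leq\min\{\|y-y'\|,2/n\}$. So the ranges of the
compositions $T_{n+1}\cdots T_m$, which decrease with $m$, have diameter at
most $2/m$. Hence for $n\geq0$ the limit
$$
 x_n=\lim_{m\to\infty}T_{n+1}\cdots T_m(y)
$$
exists and is independent of $y$. Taking $y=0$ shows that
\begin{equation}\label{rec}
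 x_n\in A\cap A_n',\qquad 0\leq x_n\leq z_n,\qquad x_n=T_{n+1}(x_{n+1}).
\end{equation}

The spectrum of $x_n$ in $z_nAz_n$ is all of $[0,1]$. Indeed, given
$s\in[0,1]$, choose $j_k$ with $s\in I_{kj_k}$. The projection
$e=\prod_{k=n+1}^m e^k_{j_kj_k}\leq z_n$ is non-zero by (\ref{corner}), and
$T_{n+1}\cdots T_m(s1)e=se$. Thus $\|(x_n-s)e\|\leq2/m$, with $m>n$
arbitrary. We may therefore identify
$$
 C_n=C^*(z_nA_n,x_n)\quad\mbox{with}\quad C([0,1],z_nA_n),
$$
so that $z_nA_n$ consists of the constants and $x_n$ is the function
$s\mapsto sz_n$. Put
$$
 B_n=C^*(A_n,x_n)=(1-z_n)A_n\oplus C_n.
$$
The $B_n$ increase by (\ref{rec}), and their union is dense in $A$ since
$B_n\supset A_n$.

\medskip
{\em The corners.} Let $n\geq1$. The functions
$f_{nj}(s)=\max\{0,1-|ns-j|\}$, $0\leq j\leq n$, sum to $1$ on $[0,1]$. Hence
$$
 q_n(s)=\sum_{i,j=0}^n\sqrt{f_{ni}(s)f_{nj}(s)}\;e^n_{ij}
$$
is a rank one projection of $R_n$, and defines a projection
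$q_n\in C_n\cap A_{n-1}'$. As an element of $C_n$, $x_{n-1}$ is the function
$\sum_j r_{nj}(s)e^n_{jj}$. Since $r_{nj}(s)=s$ whenever $f_{nj}(s)\neq0$, we
have
$$
 x_{n-1}q_n=x_nq_n=q_nx_{n-1}.
$$
Thus $q_n$ commutes with $B_{n-1}$. Moreover, if $c\in C_{n-1}$ is regarded
as a function into $z_{n-1}A_{n-1}$, then $cq_n\in C_n$ is the function
$s\mapsto c(s)q_n(s)$, as one checks on the generators $z_{n-1}A_{n-1}$ and
$x_{n-1}$. Applying (\ref{corner}) at each $s$ we obtain that
\begin{equation}\label{iso}
 c\mapsto cq_n\ \mbox{ is an isomorphism of }C_{n-1}\mbox{ onto }q_nC_nq_n.
\end{equation}
(The inverse is given pointwise by $\id\otimes\Tr$ on
$z_{n-1}A_{n-1}\otimes R_n$, so it preserves continuity.)

\medskip
{\em The flow.} Let $H_0=0$ and
$$
 H_n=H_{n-1}+\lambda_nq_n\in B_n,\qquad
 \lambda_n=2\|H_{n-1}\|+2^{n+1}d_n.
$$
For $m\geq n$ the element $H_m-H_n$ commutes with $B_n$, so that
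$\Ad e^{itH_m}=\Ad e^{itH_n}$ on $B_n$ for all $t$. Hence
$\alpha_t=\lim_m\Ad e^{itH_m}$ is an approximately inner flow on $A$. It
leaves each $B_n$ and $C_n$ invariant and fixes $x_0$ and all the $q_n$. Its
generator $\delta$ is given by $\ad iH_n$ on $B_n$.

\medskip
{\em The inequality.} We show by induction on $n$ that
\begin{equation}\label{ind}
 \mu(b)\geq1-2\|b-z_nx_0\|-(1-2^{-n})\|\delta(b)\|,\qquad b=b^*\in C_n.
\end{equation}
For $n=0$, $b$ is a real continuous function on $[0,1]$, and its range has
length at least $b(1)-b(0)\geq1-2\|b-x_0\|$.

Let $n\geq1$ and $q=q_n$. By (\ref{iso}) we have $qbq=cq$ for a self-adjoint
$c\in C_{n-1}$. Then $(c-z_{n-1}x_0)q=q(b-z_nx_0)q$ and
$\delta(c)q=q\delta(b)q$. As (\ref{iso}) is isometric, this gives
\begin{equation}\label{dec}
 \|c-z_{n-1}x_0\|\leq\|b-z_nx_0\|,\qquad\|\delta(c)\|\leq\|\delta(b)\|.
\end{equation}
The off-diagonal part $w=qb(1-q)$ satisfies
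$q\delta(b)(1-q)=i\lambda_nw+i[H_{n-1},w]$, whence
$2^{n+1}d_n\|w\|\leq\|\delta(b)\|$. Now $qbq$ is a direct summand of
$b-w-w^*$, and $\|w+w^*\|=\|w\|$. So (\ref{iso}) and (\ref{lip}) yield
$$
 \mu(c)\leq\mu(b-w-w^*)\leq\mu(b)+2d_n\|w\|\leq\mu(b)+2^{-n}\|\delta(b)\|.
$$
Together with (\ref{dec}) and the induction hypothesis for $c$, this proves
(\ref{ind}).

For self-adjoint $h\in B_n$ we obtain (\ref{ineq}) by applying (\ref{ind}) to
the direct summand $b=z_nh$, for which $\delta(b)=z_n\delta(h)$. Finally
$\bigcup_nB_n$ is dense in $\D(\delta)$, because
$(1-\delta)^{-1}=\int_0^\infty e^{-t}\alpha_t\,dt$ maps $A$ continuously onto
$\D(\delta)$ and maps each $B_n$ into itself. Since $\mu$ is upper
semicontinuous, (\ref{ineq}) extends to all self-adjoint $h\in\D(\delta)$.
\end{proof}

The link with Milutin's lemma is easiest to see for
$A=\bigotimes_{n\geq1}M_{n+1}$, where one can take $z_n=1$. Then $x_0$ is the
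function
$$
 (j_1,j_2,\ldots)\mapsto\lim_m r_{1j_1}\circ\cdots\circ r_{mj_m}(0)
$$
on the Cantor set $\prod_n\{0,\ldots,n\}$. Digits $j_n$ representing a number
$s$ cannot be chosen continuously in $s$. However, the product measure with
weights $f_{nj}(s)$ is carried by $x_0^{-1}(s)$ and does vary continuously,
and $q_n(s)$ projects onto the vector of square roots of these weights.

\begin{rem}
The $q_n$ commute and, by induction, the $\lambda_n$ are integers. Hence
$\alpha_{2\pi}=\id$.
\end{rem}

\begin{rem}
On $A_n$ the derivation $\delta$ is implemented by $H_n$, and the $H_n$
commute. So the restriction of $\delta$ to $\bigcup_nA_n$ is a commutative
normal *-derivation in the sense of \cite{Sak,K}. By Theorem \ref{main} its
closure is a proper restriction of the generator $\delta$, and hence is not a
generator. This recovers Remark 2.2 of \cite{K}.
\end{rem}

\section{A multiplicity lemma}

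It remains to justify the choice of $A_n$ and $z_n$. For simple $A$ this is
the standard fact, used also in \cite{K}, that telescoping the Bratteli
diagram makes the multiplicities as large as we like. We include an argument
which covers the general case. Recall that a separable $C^*$-algebra is not
of type I exactly when it has an irreducible representation $\pi$ whose image
contains no non-zero compact operator (\cite{Dix}, 4.1.10 and 9.1).

\begin{lem}\label{mult}
If the AF algebra $A$ is not of type I, there are finite-dimensional
$C^*$-subalgebras $A_0\subset A_1\subset\cdots$ with dense union and minimal
central projections $z_n\in A_n$ such that $A_0=\C z_0$ and $z_{n-1}A_{n-1}$
has multiplicity at least $n+1$ in $z_nA_n$ for every $n\geq1$.
\end{lem}

\begin{proof}
Take $\pi$ as above, and let $F=\bigcup_mF_m$ be a dense increasing union of
finite-dimensional $C^*$-subalgebras of $A$. We choose $A_n\subset F$ and
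$z_n$ inductively with $\pi(z_n)\neq0$, starting from any projection
$z_0\in F$ with $\pi(z_0)\neq0$.

Let $p$ be a minimal projection of $z_{n-1}A_{n-1}$. Then $\pi(p)$ is
non-zero and so has infinite rank. By irreducibility $\pi(pAp)$ is
infinite-dimensional, and so $\dim\pi(pF_mp)>n^2$ for large $m$. Hence $F$
contains mutually orthogonal projections $p_0,\ldots,p_n\leq p$ with all
$\pi(p_j)\neq0$. By irreducibility again there are $a_j\in F$ such that
$v=p_0a_1p_1\cdots a_np_n$ satisfies $\pi(v)\neq0$. Let $A_n$ be an $F_m$,
with $m\geq n$, which contains $A_{n-1}$ and all the $p_j$ and $a_j$. Choose
a minimal central projection $z_n\in A_n$ with $\pi(z_nv)\neq0$. Then
$\pi(z_n)\neq0$ and every $z_np_j$ is non-zero. So the rank of $z_np$ in
$z_nA_n$, which is the multiplicity in question, is at least $n+1$.
\end{proof}

\end{document}
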